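\documentclass{article}
\usepackage{amssymb, amsmath, amsthm}
\title{The variance of the Gaussian curvature of a \\ triply periodic minimal surface}
\author{Claude}
\date{Autonomous unpublished manuscript}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{main}{Main Theorem}
\newtheorem*{conjecture}{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\E}{\mathbb{E}}
\numberwithin{equation}{section}
\begin{document}
\maketitle

\begin{abstract}
It has been conjectured that Schwarz P surface, D surface, and Schoen's Gyroid have the least normalized variance
of the Gaussian curvature among triply periodic minimal surfaces of genus three.
Recently, H.~Chen proved that P and D are local minimizers.
In this paper, we prove that they are global minimizers in the whole five-parameter Meeks family,
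with an explicit stability estimate.
We deduce the conjectured inequality for all surfaces of genus three with a symmetry of order three,
including H family and the rhombohedral deformations of the Gyroid.
We also show that the conjecture is false for immersed surfaces.
The main step is to express the variance through the principal minors of a Gram matrix of degree four
and to estimate a Hessian in these variables. The proofs use no computer calculation.
\end{abstract}

\section{Introduction}

A triply periodic minimal surface of genus three is a minimal immersion $f:M\to\mathbb{R}^3/\Lambda$
of a compact oriented surface of genus three into a flat three-torus. Let $K$ be its Gaussian curvature and set
\[
J(f)=\int_M dA\int_M K^2\,dA\ \Big/\left(\int_M K\,dA\right)^2 .
\]
Then $J(f)-1$ is the variance of $K$ divided by the square of its mean. It is invariant under similarities and
is constant on an associate family. Schwarz P surface, D surface, and Schoen's Gyroid are associate,
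and we denote their common value by $J_0$ (about $1.219$). Our aim is to compare $J(f)$ with $J_0$.
We first describe the background.

The quantity $J$ governs the bending energy in curvature models of bicontinuous lipid-water phases.
In 2000, Schwarz and Gompper \cite{SG} compared seven cubic surfaces in such a model and found that only P, D, and the Gyroid
give stable phases. Schr\"oder-Turk, Fogden, and Hyde \cite{SFH} computed the variance numerically along
the families tP, tD, tG, rG, rPD, and H, and amorphous surfaces were studied in \cite{Him}.
The evidence in \cite{SFH} led to the following conjecture, which we take from \cite{Chen}.

\begin{conjecture}
Every triply periodic minimal surface of genus three satisfies $J(f)\geq J_0$.
\end{conjecture}

Recently, H.~Chen \cite{Chen} wrote $J$ as a function of the eight normal vectors at the flat points.
For P, D, and the Gyroid these are the vertices of a cube. He showed that the Hessian at the cube is positive on
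antipodal deformations and negative on twists. By the local rigidity theorem of Koiso, Piccione, and Shoda \cite{KPS},
he concluded that P and D are local minimizers. The bibliography of \cite{Chen} also lists two manuscripts of Mangger \cite{Man},
on a local minimum at the Gyroid and on a uniform bound for a curvature moment. We know them only by their titles and do not use them.
To our knowledge, the sharp inequality has so far been proved only near the cubic surfaces.

Our statements use the following standard description.

\begin{theorem}[see \cite{Mee}]\label{W-rep}
Let $f:M\to\mathbb{R}^3/\Lambda$ be a triply periodic minimal surface of genus three.
Then $M$ is given by $w^2=P(z)$, where $P$ has degree $7$ or $8$ and simple roots, the Gauss map is $z$, and
\begin{equation}\label{rep}
f=\Re\int (1-z^2,\ i(1+z^2),\ 2z)^t\,\frac{dz}{w}.
\end{equation}
Conversely, \eqref{rep} defines such a surface whenever its real periods generate a lattice.
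\end{theorem}

We call the eight branch values of the Gauss map in $S^2$ the {\it flat normals} of $f$.
Meeks \cite{Mee} proved that any four distinct antipodal pairs are the flat normals of two conjugate embedded surfaces.
These surfaces form the five-parameter {\it Meeks family}, which contains the families tP, tD, rPD, and tCLP.
Our main results are the following.

\begin{main}[Meeks family]\label{main1}
Suppose that the flat normals of $f$ are $\pm p_1,\dots,\pm p_4$, and set
\[
\eta=\sum_{i<j}\langle p_i,p_j\rangle^2-\frac23 .
\]
Then $\eta\geq0$ and
\[
J(f)\geq e^{\eta/24}J_0 .
\]
Moreover, $J(f)=J_0$ if and only if $f$ is similar to an associate surface of Schwarz {\rm P} surface.
\end{main}

\begin{main}[H family, rG family]\label{main2}
Suppose that the set of flat normals of $f$ is invariant under a rotation of order three.
Then $J(f)\geq J_0$, with equality if and only if $f$ is similar to an associate surface of Schwarz {\rm P} surface.
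\end{main}

The assumption holds whenever $f$ has a rotational or screw symmetry of order three.
Thus it covers H family, the Lidinoid, and the rhombohedral deformations of the Gyroid \cite{Chen2}.

\begin{main}[Immersed surfaces]\label{main3}
There exist immersed triply periodic minimal surfaces of genus three with $J(f)<J_0$.
Their polynomials $P$ can be chosen arbitrarily close to that of {\rm P}, of {\rm D}, or of the Gyroid.
\end{main}

\begin{remark}
By Main Theorem~\ref{main3}, the conjecture fails if embeddedness is not required.
We do not decide it for embedded surfaces outside the two classes above, for example for tG family.
\end{remark}

For Main Theorem~\ref{main1}, we replace the four lines $\mathbb{R}p_j$ by the principal minors of their Gram matrix.
The two integrals in $J$ extend to convex combinations of such minors, so an arbitrary configuration can be
joined to the cube by a segment. The device of differentiating Gaussian integrals through the principal minors in a Laplace transform
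is taken from Royen's proof of the Gaussian correlation inequality \cite{Roy}.

Section Two reduces the problem to Gram matrices. Section Three shows that the cube minimizes each of the two integrals,
and Section Four proves the main theorems. The estimates for the entries of a Hessian are collected in
Section Five as an appendix.

\section{A reduction to Gram matrices}

Let $\sigma$ be the rotation invariant probability measure on $S^2$.
For \eqref{rep} we have $|K|=4|P(z)|/(1+|z|^2)^4$. As a function on $S^2$, this is a constant multiple of the
product of the Euclidean distances to the eight flat normals. Since $|K|\,dA$ is the pull-back of the area form of $S^2$,
we obtain, as in \cite{Chen},
\begin{equation}\label{J}
J=\int_{S^2}\frac{|P|}{(1+|z|^2)^4}\,d\sigma\int_{S^2}\frac{(1+|z|^2)^4}{|P|}\,d\sigma .
\end{equation}
We use \eqref{J} to define $J$ for any eight distinct points of $S^2$, whether or not the periods close.

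In this section, in \S~3, and in \S~5, $p_1,\dots,p_4$ are unit vectors spanning four distinct lines.
Since $|x-p||x+p|=2|x\times p|$ on $S^2$, the configuration $\{\pm p_j\}$ satisfies
\[
J=I_+I_-,\qquad I_\pm:=\int_{S^2}\prod_{j=1}^4|x\times p_j|^{\pm1}\,d\sigma(x).
\]
Let $G=(\langle p_i,p_j\rangle)$ be the Gram matrix. For $S\subset\{1,2,3,4\}$ and $t=(t_1,\dots,t_4)$,
let $G_S$ be the principal minor of $G$ indexed by $S$, and put
\[
t^S=\prod_{j\in S}t_j,\qquad T=\sum_j t_j,\qquad e_k(t)=\sum_{|S|=k}G_S\,t^S .
\]
The Cauchy--Binet formula gives
\begin{equation}\label{CB}
\det\Big(\lambda\,\Id-\sum_j t_jp_jp_j^t\Big)=\lambda^3-T\lambda^2+e_2\lambda-e_3 .
\end{equation}
We write $\Pi_j=\Id-p_jp_j^t$, so that $|x\times p_j|^2=\langle\Pi_jx,x\rangle$.

A star always refers to the diagonals of the cube. Thus $G^*_S=8/9$ for $|S|=2$ and $G^*_S=16/27$ for $|S|=3$.
We set $\delta_S=G_S^*-G_S$, so that $\delta_{ij}=\langle p_i,p_j\rangle^2-1/9$, and
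\[
\eta=\sum_{|S|=2}\delta_S,\quad \zeta=\sum_{|S|=3}\delta_S,\quad
X=\sum_{|S|=2}|\delta_S|,\quad Y=\sum_{|S|=3}|\delta_S| .
\]
This $\eta$ is the one in Main Theorem~\ref{main1}. The next lemma shows that it controls all ten numbers $\delta_S$.

\begin{lemma}\label{gram}
{\rm (i)} We have $0\leq\eta\leq\frac{16}3$, $\ 0\leq\zeta\leq\frac{16}9\eta$, $\ X\leq\eta+\frac{10}9$, and $Y\leq\frac{64}{27}$.
Moreover, $\eta=0$ if and only if the $\pm p_j$ are the vertices of a cube.\\
{\rm (ii)} Put $\rho=\sqrt{4\eta/3}$. If $\eta\leq\frac13$, then $\zeta\geq\frac{10}9\eta$, $\ X\leq\frac83\rho$, and $Y\leq4\rho$.\\
{\rm (iii)} We have $\sum_{|S|=2}\delta_S^2\leq\frac{128}{27}\eta$.
\end{lemma}

\begin{proof}
(i) The eigenvalues of $\sum p_jp_j^t$ are non-negative, and their elementary symmetric functions are
\[
E_1=4,\qquad E_2=\frac{16}3-\eta,\qquad E_3=\frac{64}{27}-\zeta .
\]
Hence $0\le\eta\le16/3$ and $\zeta\geq0$. Schur's inequality $E_1^3-4E_1E_2+9E_3\geq0$ reads $\zeta\leq16\eta/9$.
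At most five $\delta_{ij}$ are negative and each is at least $-1/9$, which gives the bound for $X$.
The bound for $Y$ follows from $0\leq G_S\leq1$.

The matrix $F=\sum p_jp_j^t-\frac43\Id$ is traceless, and
\begin{equation}\label{F}
\tr F^2=2\eta,\qquad \zeta=\frac43\eta-\det F .
\end{equation}
Take a unit vector $v\in\ker G$ and put $H=G-\frac43(\Id-vv^t)$.
The eigenvalues of $H$ are those of $F$ together with $0$, and $H_{ll}=\frac43(v_l^2-\frac14)$.
If $\eta=0$, then $H=0$ and $v_l=\pm\frac12$. After changing signs of the $p_j$, we get
$\langle p_i,p_j\rangle=-\frac13$ for $i\ne j$, which is the cube. The converse is clear.

(ii) Here $\rho\leq2/3$. Since $F$ is a traceless symmetric matrix of degree three, \eqref{F} shows that
its operator norm is at most $\rho$. This norm equals the sum of the positive eigenvalues of $F$.
Also $|\det F|\leq\rho^3/4\leq2\eta/9$, and so $\zeta\geq10\eta/9$.

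The adjugate of $G$ is $E_3vv^t$. Thus, if $S$ is the complement of $\{l\}$, then
\[
-\delta_S=E_3v_l^2-\frac{16}{27}=\frac34E_3H_{ll}-\frac\zeta4 .
\]
Any sum of distinct diagonal entries of $H$ is at most the sum of its positive eigenvalues, hence at most $\rho$.
So, if some $\delta_S$ with $|S|=3$ is negative, then $Y\leq\zeta+2(\frac{16}9\rho-\frac\zeta4)$. Otherwise $Y=\zeta$.
As $\zeta\leq\frac43\rho^2\leq\frac89\rho$, we have $Y\leq4\rho$ in both cases.

To estimate $X$, we regard the sets $\{i,j\}$ as the edges of a tetrahedron. They form three pairs of opposite edges.
Put $a=|\langle p_1,p_2\rangle|-\frac13$ and $a'=|\langle p_3,p_4\rangle|-\frac13$.
The matrices $p_1p_1^t+p_2p_2^t$ and $\frac43\Id-p_3p_3^t-p_4p_4^t$ differ by $F$. Their eigenvalues, in decreasing order, are
$(\frac43+a,\,\frac23-a,\,0)$ and $(\frac43,\,\frac23+a',\,-a')$. The Hoffman--Wielandt inequality yields
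\[
a^2+(a+a')^2+a'^2\leq2\eta,\qquad\text{hence}\qquad |a|,\ |a'|,\ |a+a'|\leq\rho .
\]
Now $\delta_{12}=a(a+\frac23)$ with $-\frac13\le a\le\frac23$, and similarly for the other edges.
Let $N_k$ be the sum of the negative parts of $\delta$ on the $k$-th pair of opposite edges.
If $b\le\rho$ is the sum of the negative parts of the corresponding $a$ and $a'$, then $N_k\le\frac23b-\frac12b^2$. Therefore
\begin{equation}\label{edge}
|\delta_{ij}|\leq\frac43\rho,\qquad N_k\leq\frac23\rho-\frac12\rho^2 .
\end{equation}
Furthermore, $r_i:=\sum_{j\neq i}\delta_{ij}=\langle Fp_i,p_i\rangle$ satisfies $|r_i|\leq\rho$.

If some $N_k$ vanishes, then $X=\eta+2\sum N_k\leq\frac83\rho$ by \eqref{edge}.
Otherwise no two edges with $\delta>0$ are opposite. Note that $X+\eta$ is twice the sum of the positive $\delta_{ij}$.
Up to relabeling, there are four possibilities for the set of these edges:
\begin{align*}
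&\text{at most one edge:} && X\leq2\cdot\tfrac43\rho,\\
&\{12,13\}: && X=r_1-r_4-(\delta_{14}+\delta_{23})\leq2\rho+\tfrac23\rho,\\
&\{12,13,14\}: && X=2r_1-\eta\leq2\rho,\\
&\{23,24,34\}: && X=\eta-2r_1\leq\tfrac12\rho+2\rho .
\end{align*}
In every case $X\leq\frac83\rho$.

(iii) If $\eta\leq\frac13$, then the sum is at most $\frac43\rho X\leq\frac{128}{27}\eta$.
If $\eta\geq\frac13$, then it is at most $\frac89X\leq\frac89(\eta+\frac{10}9)\leq\frac{104}{27}\eta$.
\end{proof}

\section{Key integrals}

\subsection{The integral $I_-$}

We begin with a formula for $I_-$ in terms of the minors.
Let $\nu$ be the probability measure on the simplex $\{t_j>0,\ T=1\}$ with density proportional to $\prod t_j^{-1/2}$.
For $t$ in the simplex and $u\geq0$, \eqref{CB} gives
\begin{align*}
\chi&:=\det\Big(u\,\Id+\sum t_j\Pi_j\Big)=u(1+u)^2+(1+u)e_2-e_3,\\
\chi'&:=\partial\chi/\partial u=(1+u)(1+3u)+e_2 .
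\end{align*}
By Maclaurin's inequalities, $0\leq e_2\leq\frac13$ and $0\le e_3\leq e_2/9$.

\begin{lemma}\label{minus-rep}
\[
I_-=\frac14\int\!\!\int_0^\infty u^{-1/2}\,\chi'\,\chi^{-3/2}\,du\,d\nu(t).
\]
\end{lemma}

\begin{proof}
For positive numbers $b_j$, the Dirichlet and beta integrals give
\[
\prod b_j^{-1/2}=\int\Big(\sum t_jb_j\Big)^{-2}d\nu
=\frac34\int\!\!\int_0^\infty u^{-1/2}\Big(u+\sum t_jb_j\Big)^{-5/2}du\,d\nu .
\]
We substitute $b_j=\langle\Pi_jx,x\rangle$. For the positive definite matrix $B=u\,\Id+\sum t_j\Pi_j$, we have
$\int\langle Bx,x\rangle^{-3/2}d\sigma=\chi^{-1/2}$. Differentiating in $u$ yields
$\int\langle Bx,x\rangle^{-5/2}d\sigma=\frac13\chi'\chi^{-3/2}$, and the lemma follows.
\end{proof}

\begin{theorem}\label{minus}
$I_-\geq e^{\eta/24}I_-^*$.
\end{theorem}

\begin{proof}
Let $\mu$ be the probability measure proportional to $u^{-1/2}\chi_*'\chi_*^{-3/2}du\,d\nu$.
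It is invariant under permutations of the $t_j$. Consider the bounded functions
\[
x=\frac{\chi}{\chi_*}-1,\qquad y=\frac{\chi'}{\chi'_*}-1=-\frac1{\chi_*'}\sum_{|S|=2}\delta_St^S .
\]
We have $y\geq-e_2^*/\chi_*'\geq-\frac14$, and so $\log(1+y)\geq y-\frac23y^2$.
Lemma~\ref{minus-rep} and Jensen's inequality imply
\begin{equation}\label{jensen}
\log\frac{I_-}{I_-^*}=\log\int\frac{1+y}{(1+x)^{3/2}}\,d\mu
\geq\int\Big(-\frac32\,\overline{x}+\overline y-\frac23\,\overline{y^2}\Big)d\mu ,
\end{equation}
where a bar denotes the average over the permutations of the $t_j$.

We have $\overline{e_2}=(1-\frac3{16}\eta)e_2^*$ and $\overline{e_3}=(1-\frac{27}{64}\zeta)e_3^*$.
From $\zeta\leq\frac{16}9\eta$ and $e_3^*\leq e_2^*/9$, we find
\[
-\chi_*\overline x\geq\frac{3\eta}{16}\{(1+u)e_2^*-4e_3^*\}
\geq\frac{15\eta}{128}\{(1+u)e_2^*-e_3^*\}=\frac{15\eta}{128}\{\chi_*-u(1+u)^2\}.
\]
Integration by parts in $u$ gives
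\[
\int_0^\infty u^{1/2}(1+u)^2\chi_*'\chi_*^{-5/2}du=\frac13\int_0^\infty u^{-1/2}(1+u)(1+5u)\chi_*^{-3/2}du .
\]
Combining these, we obtain
\begin{equation}\label{gain}
-\frac32\int\overline x\,d\mu\geq\frac{15\eta}{128}\int\frac{(1+u)(1+2u)+\frac32e_2^*}{\chi_*'}\,d\mu .
\end{equation}

Next, $\overline y=-\frac3{16}\eta\,e_2^*/\chi_*'$. Since $\sum_{|S|=2}t^S=\frac98e_2^*$,
the Cauchy--Schwarz inequality and Lemma~\ref{gram}~(iii) yield
\[
\overline{y^2}\leq\frac16\Big(\frac{9e_2^*}{8\chi_*'}\Big)^2\sum_{|S|=2}\delta_S^2
\leq\eta\Big(\frac{e_2^*}{\chi_*'}\Big)^2\leq\frac\eta4\,\frac{e_2^*}{\chi_*'} .
\]
Hence $\overline y-\frac23\overline{y^2}\geq-\frac{17}{48}\eta\,e_2^*/\chi_*'$. Finally, $e_2^*\leq\frac13$ implies
\begin{multline*}
\frac{15}{128}\Big\{(1+u)(1+2u)+\frac32e_2^*\Big\}-\frac{17}{48}e_2^*-\frac1{24}\chi_*'\\
=(1+u)\Big(\frac{29}{384}+\frac7{64}u\Big)-\frac{169}{768}e_2^*>0 .
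\end{multline*}
Together with \eqref{gain}, this shows that the right side of \eqref{jensen} is at least $\eta/24$.
\end{proof}

\subsection{The integral $I_+$}

Now $t$ ranges over $[0,\infty)^4$, and we put $s=1+T$. By \eqref{CB},
\begin{equation}\label{Delta}
\Delta(t):=\det\Big(\Id+\sum t_j\Pi_j\Big)=s^2+s\,e_2-e_3 .
\end{equation}
We join $\Delta_*$ to $\Delta$ by the segment
\[
\Delta_\tau=(1-\tau)\Delta_*+\tau\Delta=\Delta_*-\tau\sum_S\delta_Sq_S,\qquad
q_S=\begin{cases}s\,t^S&(|S|=2)\\-t^S&(|S|=3).\end{cases}
\]
For a function $h$ of $t$, define
\[
L_jh=\frac1{2\sqrt\pi}\int_0^\infty\big(h|_{t_j=0}-h\big)\,t_j^{-3/2}\,dt_j,\qquad L=L_1L_2L_3L_4 .
\]
If $h$ and its derivatives are bounded, then the fourfold difference in $Lh$ is $O(\prod\min(1,t_j))$,
and the integral converges absolutely. For $b>0$ we have
\begin{equation}\label{Lexp}
L_je^{-bt_j}=b^{1/2},\qquad L_j(t_je^{-bt_j})=-\tfrac12b^{-1/2},\qquad L_j(t_j^2e^{-bt_j})=-\tfrac14b^{-3/2}.
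\end{equation}

Let $\mathcal P$ be the span of the monomials of degree at most three other than the $t_j^3$.
It is closed under differentiation and contains $\Delta_\tau$ and the $q_S$.
Every one of these monomials has a positive coefficient in $\Delta$ and in $\Delta_*$, because $G_{ij}>0$ and $G_{ijk}\leq G_{ij}$.
So $q/\Delta_\tau$ is bounded for each $q\in\mathcal P$, uniformly in $\tau\in[0,1]$.
It follows that each derivative of $\Delta_\tau^{-1/2}$, $q_S\Delta_\tau^{-3/2}$, and $q_Sq_{S'}\Delta_\tau^{-5/2}$ is uniformly bounded.
Thus $\varphi(\tau):=L(\Delta_\tau^{-1/2})$ may be differentiated twice under the integral sign, and Taylor's formula gives
\begin{equation}\label{taylor}
\varphi(1)-\varphi(0)=\varphi'(0)+\frac38\sum_{S,S'}M_{SS'}\,\delta_S\delta_{S'},
\end{equation}
where $(M_{SS'})$ is the real symmetric matrix of degree ten defined by
\[
M_{SS'}=\int_0^12(1-\tau)\,L\big(q_Sq_{S'}\Delta_\tau^{-5/2}\big)\,d\tau .
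\]

\begin{lemma}\label{first}
We have $\varphi(1)=\frac{15}4I_+$, $\ \varphi(0)=\frac{15}4I_+^*$, and $\varphi'(0)\geq\frac18\eta+\frac3{112}\zeta$.
\end{lemma}

\begin{proof}
Let $x\in\mathbb{R}^3$ be a random vector with density $\pi^{-3/2}e^{-|x|^2}$. Then
$\E\exp(-\sum t_j|x\times p_j|^2)=\Delta^{-1/2}$. By \eqref{Lexp} and $\E|x|^4=\frac{15}4$, we obtain
$\varphi(1)=\E\prod|x\times p_j|=\frac{15}4I_+$. The same holds for the cube.

Take three independent copies $x_1,x_2,x_3$ of $x$, and set
\[
Z_j=\sum_{k=1}^3|x_k\times p_j^*|^2,\qquad W=(Z_1Z_2Z_3Z_4)^{1/2}.
\]
Then
\begin{equation}\label{Z}
\E\exp\Big(-\sum t_jZ_j\Big)=\Delta_*^{-3/2},
\end{equation}
and the law of $(Z_j)$ is invariant under permutations. Put
\[
m_{11}=\E\frac W{Z_1Z_2},\qquad m_{21}=\E\frac W{Z_1^2Z_2},\qquad m_{111}=\E\frac W{Z_1Z_2Z_3}.
\]
By \eqref{Lexp}, the values of $L$ on $t_1t_2\Delta_*^{-3/2}$, $t_1^2t_2\Delta_*^{-3/2}$, and $t_1t_2t_3\Delta_*^{-3/2}$
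are $m_{11}/4$, $m_{21}/8$, and $-m_{111}/8$, respectively. Hence
\[
\varphi'(0)=\frac12\sum_S\delta_S\,L(q_S\Delta_*^{-3/2})=\frac{m_{11}+m_{21}-m_{111}}8\,\eta+\frac{m_{111}}{16}\,\zeta .
\]
We average over permutations and use the inequality of arithmetic and geometric means. This gives
$m_{11}\geq1$, $m_{21}\geq m_{111}$, and
\[
m_{111}\geq\E\,(Z_1Z_2Z_3Z_4)^{-1/4}\geq\E\frac4{\sum Z_j}=\frac37 .
\]
In the last step, $\sum Z_j=\frac83\sum|x_k|^2$, and $\sum|x_k|^2$ has the gamma distribution with parameter $9/2$.
Since $\eta,\zeta\ge0$, the lemma follows.
\end{proof}

The next lemma is proved in \S~\ref{appendix}.

\begin{lemma}\label{entries}
For all $S,S'$, we have $(-1)^{|S\cap S'|}M_{SS'}\geq0$. Moreover, $|M_{SS'}|$ has the following upper bounds.
\[
\begin{array}{c|ccccc}
(|S|,\,|S'|)&(2,2)&(2,2)&(2,3)&(2,3)&(3,3)\\
|S\cap S'|&1&0&2&1&2\text{ or }3\\ \hline
\text{bound}&0.042&1/32&0.00752&1/192&0.0011
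\end{array}
\]
\end{lemma}

\begin{theorem}\label{plus}
$I_+\geq I_+^*$, with equality only for the cube.
\end{theorem}

\begin{proof}
Assume $\eta>0$. We estimate $Q:=-\sum M_{SS'}\delta_S\delta_{S'}$ from above,
and discard the terms which are non-positive by Lemma~\ref{entries}.

First let $|S|=|S'|=2$. Let $U_k$ and $N_k$ be the sums of the positive and the negative parts of $\delta$ on the $k$-th pair of opposite edges.
The only terms that remain come from adjacent edges with equal signs and from opposite edges with different signs.
They contribute at most $2(0.042\,X_1+X_2/32)$, where
\[
X_1=\sum_{k<l}(U_kU_l+N_kN_l),\qquad X_2=\sum_kU_kN_k .
\]
Since $\sum U_k=(X+\eta)/2$ and $\sum N_k=(X-\eta)/2$, we have $X_1\leq(X^2+\eta^2)/6$ and
\[
X_1+X_2=\sum_kU_k\sum_kN_k+\sum_{k<l}(U_k-N_k)(U_l-N_l)\leq\frac{X^2-\eta^2}4+\frac{\eta^2}3 .
\]
So the contribution is at most
\[
2\Big(0.042-\frac1{32}\Big)\frac{X^2+\eta^2}6+\frac1{16}\Big(\frac{X^2}4+\frac{\eta^2}{12}\Big)\leq0.0193X^2+0.0088\eta^2 .
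\]

Next let $|S|=2$ and $|S'|=3$. The negative parts of the products $\delta_S\delta_{S'}$ add up to $(XY-\eta\zeta)/2$,
and the positive parts add up to $(XY+\eta\zeta)/2$. Counting both orders of $S$ and $S'$, we get at most
\[
0.00752\,(XY-\eta\zeta)+\frac1{192}(XY+\eta\zeta)\leq0.0128\,XY .
\]
The terms with $|S|=|S'|=3$ contribute at most $0.0011Y^2$. Therefore
\begin{equation}\label{Q}
Q\leq0.0193X^2+0.0088\eta^2+0.0128XY+0.0011Y^2 .
\end{equation}

Suppose $\eta\leq\frac13$. Substituting Lemma~\ref{gram}~(ii) into \eqref{Q} gives
\[
\frac Q\eta\leq0.0193\cdot\frac{256}{27}+\frac{0.0088}3+0.0128\cdot\frac{128}9+0.0011\cdot\frac{64}3<0.4 .
\]
Thus $\frac38Q<0.15\eta$, whereas Lemma~\ref{first} gives
$\varphi'(0)\geq(\frac18+\frac3{112}\cdot\frac{10}9)\eta=\frac{13}{84}\eta>0.15\eta$.

Suppose $\frac13\leq\eta\leq\frac{16}3$. Substituting Lemma~\ref{gram}~(i) into \eqref{Q} gives
\[
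\frac Q\eta\leq0.0281\,\eta+0.074+\frac{0.064}\eta .
\]
The right side is convex and is less than $0.28$ at both end points. Thus $\frac38Q<\frac18\eta\leq\varphi'(0)$.

In both cases, \eqref{taylor} yields $\varphi(1)>\varphi(0)$.
\end{proof}

\section{Variances}

We now prove the main theorems.

\subsection{Meeks family}

Multiplying the inequalities in Theorems~\ref{minus} and \ref{plus}, we obtain $J\geq e^{\eta/24}J_0$
for any four distinct antipodal pairs. By Lemma~\ref{gram}~(i), $J=J_0$ holds exactly for the cube.
The flat normals determine $P$ up to a complex factor, and hence determine $f$ up to a similarity and
the passage to an associate surface. This proves Main Theorem~\ref{main1}.

\subsection{H family, rG family}

For $n\in\{3,4\}$, $a,b\in\mathbb{R}$, and $\psi\in[0,\pi]$ with $(a,\psi)\neq(0,0)$,
let $J_n(a,b,\psi)$ be the value of \eqref{J} for
\begin{equation}\label{twist}
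P(z)=z^{4-n}\big(z^n-e^{n(b+a)}\big)\big(z^n-e^{n(b-a)+i\psi}\big).
\end{equation}
For $n=4$, the first part of the following lemma is a global form of the instability under twists found in \cite{Chen}.

\begin{lemma}\label{twist-lemma}
{\rm (i)} $J_n(a,b,\psi)$ is strictly decreasing in $\psi$.\\
{\rm (ii)} $J_n(a,b,\psi)>J_n(a,0,\psi)$ for $b\neq0$.
\end{lemma}

\begin{proof}
Put $z=e^{x+b+i\theta}$. Then $|P|/|z|^4$ is a constant multiple of
\[
h(x,\theta)=\{\cosh n(x-a)-\cos n\theta\}^{1/2}\{\cosh n(x+a)-\cos(n\theta-\psi)\}^{1/2}.
\]
Setting $m_\pm(x)=\int_0^{2\pi}h^{\pm1}d\theta$, we have
\[
J_n=\frac1{16\pi^2}\int_{\mathbb{R}}\frac{m_+(x)}{\cosh^6(x+b)}\,dx\int_{\mathbb{R}}m_-(x)\cosh^2(x+b)\,dx .
\]

(i) For $x\neq\pm a$, each $m_\pm(x)$ has the form $\int_0^{2\pi}g_1(\theta)g_2(\theta-\psi)\,d\theta$.
Here $g_1$ and $g_2$ are smooth, even, and $2\pi$-periodic, and on $[0,\pi]$ they are both strictly increasing or both strictly decreasing.
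For $0<\psi<\pi$, the derivative in $\psi$ is
\[
\int_0^\pi g_1'(\theta)\{g_2(\theta-\psi)-g_2(\theta+\psi)\}\,d\theta<0 .
\]

(ii) Since $h(-x,\psi/n-\theta)=h(x,\theta)$, both $m_+$ and $m_-$ are even. The function $h$ is subharmonic, so $m_+$ is convex.
Hence the first integral, which equals $\int m_+(x-b)\cosh^{-6}x\,dx$, is even and convex in $b$. It is least at $b=0$.
The second integral equals $\frac12\int m_-(x)(1+\cosh2x\cosh2b)\,dx$, and has a strict minimum at $b=0$.
\end{proof}

Suppose that a set of eight points of $S^2$ is invariant under a rotation of order three.
It consists of the two poles of the rotation and two orbits of three points.
So, up to an isometry of $S^2$, it is given by \eqref{twist} with $n=3$.
For $b=0$ and $\psi=\pi$, the set is invariant under the antipodal map $z\mapsto-1/\overline z$.
By Lemma~\ref{twist-lemma} and \S~4.1,
\[
J_3(a,b,\psi)\geq J_3(a,0,\pi)\geq J_0 .
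\]
If both are equalities, then $b=0$, $\psi=\pi$, and the set is a cube. This proves Main Theorem~\ref{main2}.

\subsection{Immersed surfaces}

Let $\mathcal U\subset\mathbb{C}^9$ be the connected open set of polynomials of degree eight with simple roots.
We need a density statement of the kind introduced by Pirola \cite{Pir} and Arezzo--Pirola \cite{AP}, and we include a proof.
It uses the link between periods of differentials of the second kind and Jacobi fields (see \cite{MR, ES}),
together with the following result.

\begin{theorem}[Montiel--Ros \cite{MR}]\label{MR}
Let $N:M\to S^2$ be a non-constant holomorphic map from a compact Riemann surface, all of whose branch values lie on a great circle.
Then every solution of $\nabla^2u+|\nabla N|^2u=0$ on $M$, where $\nabla^2$ is the Laplacian of a conformal metric,
has the form $\langle c,N\rangle$ with $c\in\mathbb{R}^3$.
\end{theorem}

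\begin{lemma}\label{dense}
The polynomials for which the real periods of \eqref{rep} generate a lattice are dense in $\mathcal U$.
\end{lemma}

\begin{proof}
On the universal cover of $\mathcal U$, we choose a homology basis continuously.
The real periods define a real analytic map $\Omega$ to the space of real $(3,6)$ matrices. Both spaces have real dimension $18$.
The derivative of $\Omega$ in the direction of a polynomial $R$ of degree at most eight is given by the real periods of
\[
\omega=-\frac12(1-z^2,\ i(1+z^2),\ 2z)^t\,\frac{R(z)}{w^3}\,dz .
\]
The poles of $\omega$ lie at the branch points. They have order at most two and no residues.

Take $P=z^8+1$ and suppose that these real periods vanish. Then $V=\Re\int\omega$ is a single-valued harmonic map
off the branch points, and $\langle dV,N\rangle=0$ for the Gauss map $N$. Taking the divergence gives $\langle\nabla V,\nabla N\rangle=0$.
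Hence $u=\langle V,N\rangle$ satisfies $\nabla^2u+|\nabla N|^2u=0$.
In a local coordinate $\xi$ at a branch point, we have $N=N_0+O(|\xi|^2)$ and $V=\Re(v_0/\xi)+O(1)$ with $\langle v_0,N_0\rangle=0$.
So $u$ is bounded and extends to a solution on $M$. By Theorem~\ref{MR}, $\langle V-c,N\rangle=0$ for some $c$.
Differentiating, we get $\langle V-c,dN\rangle=0$. Thus $V=c$ and $R=0$.

Therefore the Jacobian of $\Omega$ does not vanish identically, and $\Omega$ is a local diffeomorphism on a dense open set.
Rational matrices of rank three are dense, and the columns of such a matrix generate a lattice.
\end{proof}

The cube is given by \eqref{twist} with $n=4$, $e^{4a}=7+4\sqrt3$, and $b=\psi=0$, that is, by $P_0=z^8-14z^4+1$.
By Lemma~\ref{twist-lemma}~(i), $J_4(a,0,\psi)<J_0$ for every $\psi>0$.
The function $J$ is continuous on $\mathcal U$, since the singularities in \eqref{J} are locally uniformly integrable.
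It is also unchanged when $P$ is multiplied by a constant.
So $\{J<J_0\}$ is an open subset of $\mathcal U$ whose closure contains $cP_0$ for every $c\neq0$.
Main Theorem~\ref{main3} now follows from Lemma~\ref{dense} and Theorem~\ref{W-rep}.

\section{Appendix (entries of the Hessian)}\label{appendix}

We prove Lemma~\ref{entries}. For $0<\tau<1$, the polynomial $\Delta_\tau$ need not come from four lines.
For this reason, we only use inequalities which are linear in $\Delta$. We write $\partial_j=\partial/\partial t_j$.

\subsection{Signs}

\begin{lemma}\label{linear}
For $0\leq\tau\leq1$ and $i\neq j$, we have
\begin{gather}
\frac2s\,\Delta_\tau\leq\partial_j\Delta_\tau\leq\Big(\frac1{1+t_j}+\frac2{1+t_j+s}\Big)\Delta_\tau,\label{d1}\\
\partial_i\partial_j\Delta_\tau\leq\frac5s(\partial_i\Delta_\tau+\partial_j\Delta_\tau)-\frac{66}{5s^2}\Delta_\tau .\label{d2}
\end{gather}
\end{lemma}

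\begin{proof}
By linearity, it suffices to treat $\Delta=\det B$, where $B=s\,\Id-\sum t_kp_kp_k^t$.
The subtracted matrix is positive semi-definite with trace $s-1$.
So the eigenvalues of $B$ are $sb_1,sb_2,sb_3$ with $0<b_k\leq1$ and $b_k+b_l\geq1$ for $k\ne l$.
Hence $\partial_j\Delta=\Delta\tr(B^{-1}\Pi_j)\geq2\Delta/s$.

The two smallest eigenvalues of $B_0=B|_{t_j=0}$ are at least $1$ and $1+(T-t_j)/2$, respectively.
We have $\Delta=(1+\lambda_1t_j)(1+\lambda_2t_j)\det B_0$, where $\lambda_1\ge\lambda_2$ are the eigenvalues of the compression
of $B_0^{-1}$ to $p_j^\perp$. By interlacing, $1/\lambda_1\geq1$ and $1/\lambda_2\geq1+(T-t_j)/2$.
This gives the upper bound in \eqref{d1}.

The sine of the angle between two lines satisfies the triangle inequality, so
$G_{ij}\leq2(|p_k\times p_i|^2+|p_k\times p_j|^2)$ for every $k$.
Also $\langle Bp_j,p_j\rangle=1+\sum_kt_k|p_k\times p_j|^2=1+\partial_je_2$. Thus \eqref{Delta} yields
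\[
\partial_i\partial_j\Delta\leq2+\partial_ie_2+\partial_je_2+s\,G_{ij}\leq3\langle Bp_i,p_i\rangle+3\langle Bp_j,p_j\rangle .
\]
Let $\xi_1,\xi_2,\xi_3$ be the components of $p_j$ in an orthonormal eigenbasis of $B$. With $\{k,l,m\}=\{1,2,3\}$, we have
\[
\frac5s\partial_j\Delta-\frac{33}{5s^2}\Delta-3\langle Bp_j,p_j\rangle
=s\sum_kb_k\xi_k^2\Big\{5(b_l+b_m)-\frac{33}5b_lb_m-3\Big\}.
\]
This is non-negative, because $c=b_l+b_m\in[1,2]$, $b_lb_m\le c^2/4$, and $5c-\frac{33}{20}c^2\geq3$ on $[1,2]$.
Adding the same inequality for $i$, we obtain \eqref{d2}.
\end{proof}

For $n=0,1,2$, put $g_n=s^n\Delta_\tau^{-5/2}$ and
\[
\kappa_n=\frac{\Gamma(\alpha_n+\frac12)}{\Gamma(\alpha_n)},\qquad(\alpha_0,\alpha_1,\alpha_2)=\Big(5,\ 4,\ \frac72\Big).
\]

\begin{lemma}\label{free}
We have $0\leq L_jg_n\leq\kappa_n\,g_n|_{t_j=0}$, and $L_iL_jg_2\geq0$ for $i\neq j$.
\end{lemma}

\begin{proof}
Put $x=s/(1+t_j)\geq1$. By \eqref{d1},
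\[
0\leq-(1+t_j)\,\partial_j\log g_n\leq\frac52+\frac5{1+x}-\frac nx\leq\alpha_n .
\]
The last inequality is clear for $n=0$. For $n=1$ and $n=2$, it reads $(3x-2)(x-1)\geq0$ and $x^2-2x+2\geq0$, respectively.
Hence the ratio $g_n/g_n|_{t_j=0}$ lies between $(1+t_j)^{-\alpha_n}$ and $1$.
Since $L_j(1+t_j)^{-\alpha_n}=\kappa_n$, the first claim follows.

Set $a_j=\partial_j\Delta_\tau/\Delta_\tau$. From $(a_i-2/s)(a_j-2/s)\geq0$ and \eqref{d2}, we find
\begin{align*}
\frac{\partial_i\partial_jg_2}{g_2}
&=\frac2{s^2}-\frac5s(a_i+a_j)+\frac{35}4a_ia_j-\frac52\,\frac{\partial_i\partial_j\Delta_\tau}{\Delta_\tau}\\
&\geq\frac52\Big\{\frac5s(a_i+a_j)-\frac{66}{5s^2}-\frac{\partial_i\partial_j\Delta_\tau}{\Delta_\tau}\Big\}\geq0 .
\end{align*}
So the double difference in $L_iL_jg_2$ is non-negative.
\end{proof}

Fix $S,S'$ and put $n=6-|S|-|S'|$. Then
\[
q_Sq_{S'}\Delta_\tau^{-5/2}=(-1)^{|S|+|S'|}\,t^St^{S'}g_n .
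\]
We first apply the $L_j$ with $j\notin S\cup S'$ to $g_n$. There are two such indices only if $S=S'$ and $n=2$,
and so the result is non-negative by Lemma~\ref{free}.
For $j\in S\cup S'$, the function vanishes at $t_j=0$, and $L_j$ is integration against a negative weight.
The total sign is $(-1)^{|S|+|S'|+|S\cup S'|}=(-1)^{|S\cap S'|}$, as claimed in Lemma~\ref{entries}.

\subsection{Sizes}

By \eqref{d1}, the functions $\Delta/s^2$ and $\Theta:=\Delta_*/s^2$ are non-decreasing in each $t_j$.
In particular they are at least $1$, and $\Delta_\tau\geq s^2\{1+(1-\tau)(\Theta-1)\}$.
Integrating in $\tau$, with $c=\Theta^{1/2}\geq1$, we obtain
\begin{equation}\label{tau}
\int_0^12(1-\tau)\,g_n\,d\tau\leq s^{n-5}\,\frac{4(2c+1)}{3c^3(c+1)^2}\leq s^{n-5}\,\Theta^{-3/2}.
\end{equation}

Assume $|S\cup S'|\geq3$. For $j\in S\cup S'$, put $\beta_j=\frac32$ if $j\in S\cap S'$, and $\beta_j=\frac12$ otherwise.
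If there is a remaining index, we remove it by Lemma~\ref{free} and set that variable equal to zero.
Let $\kappa=\kappa_n$ in this case, and $\kappa=1$ if $|S\cup S'|=4$. By \eqref{tau} and the Dirichlet integral,
\begin{align}
|M_{SS'}|&\leq\kappa\int s^{n-5}\,\Theta^{-3/2}\prod_{j\in S\cup S'}\frac{t_j^{\beta_j-1}dt_j}{2\sqrt\pi}\notag\\
&=\kappa\,r_\beta\,\frac{\Gamma(\beta_0)}{\Gamma(5-n)}\prod_{j\in S\cup S'}\frac{\Gamma(\beta_j)}{2\sqrt\pi}.\label{size}
\end{align}
Here $\beta_0=5-n-\sum\beta_j$ equals $\frac12$ for three variables and $1$ for four variables.
The number $r_\beta\leq1$ is the expectation of $\Theta^{-3/2}$ at $t_j=\gamma_j/\gamma_0$,
where the $\gamma_j$ are independent gamma variables with parameters $\beta_j$.

\begin{lemma}\label{r}
If $|S\cup S'|=3$, then $r_\beta\leq\frac{72}\pi-\frac{45}2<0.42$.
\end{lemma}

\begin{proof}
A gamma variable increases stochastically with its parameter, and $\Theta$ is non-decreasing.
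So it suffices to treat $(\beta_1,\beta_2,\beta_3)=(\frac32,\frac12,\frac12)$, for which $n=2$ and $s^{n-5}\Theta^{-3/2}=\Delta_*^{-3/2}$.
By \eqref{Z}, symmetry, and the inequality of arithmetic and geometric means,
\begin{align*}
r_\beta&=\frac2{\sqrt\pi}\,\E\big(Z_1^{-3/2}Z_2^{-1/2}Z_3^{-1/2}\big)\leq\frac2{\sqrt\pi}\,\E\big(Z_1^{-3/2}Z_2^{-1}\big)\\
&=\frac4\pi\int_0^\infty\!\!\int_0^\infty t_1^{1/2}\Big\{(1+t_1+t_2)\Big(1+t_1+t_2+\frac89t_1t_2\Big)\Big\}^{-3/2}dt_2\,dt_1 .
\end{align*}
We use $\int_0^\infty\{(a+t)(a+bt)\}^{-3/2}dt=2a^{-2}(1+\sqrt b)^{-2}$ with $a=1+t_1$ and $b=1+\frac89t_1$.
Since $(1+\sqrt b)^2\geq\frac89(1+\sqrt a)^2$, the substitution $t_1=\tan^2\theta$ yields
\begin{align*}
r_\beta&\leq\frac9\pi\int_0^\infty\frac{t_1^{1/2}\,dt_1}{(1+t_1)^2(1+\sqrt{1+t_1})^2}\\
&=\frac{18}\pi\int_0^{\pi/2}\frac{\cos^2\theta\,(1-\cos\theta)}{1+\cos\theta}\,d\theta=\frac{18}\pi\Big(4-\frac{5\pi}4\Big).\qedhere
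\end{align*}
\end{proof}

We have $\kappa_2=16/(5\sqrt\pi)$, $\kappa_1=35\sqrt\pi/32$, and $\kappa_0=315\sqrt\pi/256$.
Each factor of the product in \eqref{size} is $\frac12$ for $\beta_j=\frac12$ and $\frac14$ for $\beta_j=\frac32$.
Therefore \eqref{size} and Lemma~\ref{r} give the following table.
\[
\renewcommand{\arraystretch}{1.35}
\begin{array}{ccc|l}
(|S|,\,|S'|)&|S\cap S'|&\beta&\text{upper bound for }|M_{SS'}|\\ \hline
(2,2)&1&(\frac32,\frac12,\frac12)&0.42/10=0.042\\
(2,2)&0&(\frac12,\frac12,\frac12,\frac12)&1/32\\
(2,3)&2&(\frac32,\frac32,\frac12)&0.42\cdot35\pi/6144<0.00752\\
(2,3)&1&(\frac32,\frac12,\frac12,\frac12)&1/192\\
(3,3)&3&(\frac32,\frac32,\frac32)&0.42\cdot315\pi/393216<0.0011\\
(3,3)&2&(\frac32,\frac32,\frac12,\frac12)&1/1536<0.0011
\end{array}
\]
This completes the proof of Lemma~\ref{entries}.

\end{document}
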